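\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \it}{\par\medskip}

\begin{document}

\title{Local Limits and Visit Laws for Discrepancy over a Typical Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit law of the number of visits to zero of a discrepancy cocycle whose rotation number is chosen at random, and we prove the local form of Kesten's Cauchy limit theorem. Both results come from a contraction estimate for the affine recursions satisfied by temporal statistics.
\end{abstract}
\maketitle

\section*{\S1 Introduction}

\subsection*{Discrepancy cocycles and their visits}
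Let $\T=\R/\Z$, fix $\beta\in(0,1)$ and put
$$\vp:=1_{[0,\beta)}-\beta,\qquad \vp_n(\al,x):=\sum_{j=0}^{n-1}\vp(x+j\al).$$
Since $\vp_n+n\beta$ is an integer, $\vp_n$ takes values in the closed subgroup $\mathbb G\subset\R$ generated by $1$ and $\beta$. Let $m$ be the Haar measure on $\mathbb G$ with $m([0,1))=1$. It is Lebesgue measure if $\beta$ is irrational. If $\beta$ has denominator $b$, it gives mass $1/b$ to each point of $\frac1b\Z$.

Throughout, $F:\R\to\R$ is bounded, compactly supported and Riemann integrable, and
$$\Psi_N(\al,x):=\sum_{n=0}^{N-1}F(\vp_n(\al,x)).$$
For rational $\beta$ and $F=1_{\{0\}}$, this is the number of \emph{visits to zero}.

For $\beta=\frac12$ and quadratic $\al$, the visits to zero have order $N/\sqrt{\log N}$ \cite{AK}. After this normalization they converge in distribution to a multiple of $e^{-\xi^2/2}$, with $\xi$ standard normal \cite{ADDS}. The order of magnitude was extended to badly approximable $\al$ in \cite{ABN}. See \cite{ABC} and \cite{BFRT} for other cocycles with periodic renormalization, and \cite{DS3} for generic points of the associated staircase flow. The rotation numbers covered by these limit laws form a null set. In their survey \cite{DF2}, Dolgopyat and Fayad ask what becomes of the theorem of \cite{ADDS} for typical $\al$.

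The distributional theorems known for typical $\al$ describe the cocycle at the scale $\log N$ and do not see its individual values. The basic one is the following.

\begin{stmt}{Kesten's theorem \cite{K1,K2}}
For every $\beta\in(0,1)$ there is $\gamma>0$ such that, under Lebesgue measure on $\T^2$, $\vp_N/\log N$ converges in distribution to the law with density $\gamma/(\pi(\gamma^2+u^2))$.
\end{stmt}

The value $\gamma=\frac1{3\pi}$, which we shall recover, appears in \cite{Bo}. In \cite{DF1} such laws are traced to a Poisson process of small divisors. For the sawtooth function sampled at a random time, \cite{DS1} and \cite{DS2} show that there is no limit law for almost every fixed $\al$, but that there is one for random $\al$. We know of no earlier local version of these theorems.

\subsection*{Results}
Let $\Theta$ be the set of nonzero, nonnegative, nonincreasing sequences in $\ell^2$. Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]$. For $\theta\in\Theta$, the variable $Z_\theta:=\sum_j\theta_jU_j$ has a density $\rho_\theta$. We write $\kappa_\theta$ for the law of $\rho_\theta(Z_\theta)$.

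Let $\Gamma_1<\Gamma_2<\cdots$ be a unit rate Poisson process on $(0,\infty)$, independent of the $U_j$, and set
$$\theta^*:=\Big(\frac1{\pi^2\Gamma_j}\Big)_{j\ge1},\qquad \mathcal K:=\rho_{\theta^*}(Z_{\theta^*}).$$
Then $0<\mathcal K\le\pi^2\Gamma_1/2$ almost surely, and we shall see that $E(\mathcal K)=3$.

\begin{stmt}{Theorem 1 (visit law)}
For every $\beta\in(0,1)$,
$$V_N:=\frac{\log N}{N}\,\Psi_N\ \xrightarrow[N\to\infty]{\rm dist}\ m(F)\,\mathcal K$$
under every absolutely continuous probability on $\T^2$. Under Lebesgue measure, all moments converge as well.
\end{stmt}

For $\beta=\frac12$, the visits to zero therefore behave like $\frac12\mathcal K\,N/\log N$, and their mean is asymptotic to $3N/(2\log N)$.

\begin{stmt}{Theorem 2 (local form of Kesten's theorem)}
For every $\beta\in(0,1)$, uniformly in $\nu\in\Z$ as $N\to\infty$,
$$\log N\cdot{\rm Leb}\{(\al,x):\ \vp_N(\al,x)=\nu-N\beta\}=\frac{3}{1+9\pi^2\big(\frac{\nu-N\beta}{\log N}\big)^2}+o(1).$$
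\end{stmt}

The averaging over $\al$ in Theorem 1 cannot be removed.

\begin{stmt}{Theorem 3 (fixed rotation number)}
Let $m(F)=1$. For almost every $\al$, every $\kappa_\theta$ with $\theta\in\Theta$ is a limit point of the laws of $V_N(\al,\cdot)$ under Lebesgue measure on $\T$. Consequently, for almost every $\al$ there are no constants $b_N>0$ such that $\Psi_N(\al,\cdot)/b_N$ converges in distribution to a limit other than $0$.
\end{stmt}

\subsection*{Proof perspective}
The idea we take from \cite{ABN} is the following. Cut an orbit into blocks along the continued fraction expansion. The distribution of the cocycle over one block is a mixture of translates of its distributions over shorter blocks. These distributions are thus those of an \emph{affine random walk}, and their characteristic functions obey a linear recursion. Local estimates follow if enough groups of steps are strict contractions. A related Markov chain model gives the temporal central limit theorem of \cite{BU}.

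In \cite{ABN} the contraction comes from compactness of the family of steps, which fails for typical $\al$. We make two changes. First, we apply the recursion to the function $\vp(\cdot+N\al)-\vp$. The temporal statistics of its cocycle are, up to translation, the spatial statistics of $\vp_N$. Second, at frequency $t$ we use only the steps whose partial quotient exceeds a multiple of $1/|t|$. Each of these contracts by a fixed factor, and typically there are about $|t|\log N$ of them.

This gives the Decay Theorem 4.1, which controls the high frequencies in both Theorems 1 and 2. The frequencies of order $1/\log N$ are governed by the few partial quotients of order $\log N$, as in \cite{K1}, \cite{DF1} and \cite{DS2}.

\subsection*{Notation and continued fractions}
Write $e(t):=e^{2\pi it}$, $\|t\|:={\rm dist}(t,\Z)$ and $\la:=\log N$. We always take $N$ large. The symbols $P$ and $E$ refer to Lebesgue measure in $\al$ or in $(\al,x)$. Unless stated otherwise, $c,C>0$ and implied constants depend only on $\beta$ and $F$.

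Let $\al=[0;a_1,a_2,\dots]$ be irrational, with convergents $p_k/q_k$ ($q_{-1}=0$, $q_0=1$). Put $\delta_k:=q_k\al-p_k$, $r_k:=q_{k-1}/q_k$ and $\F_k:=\sigma(a_1,\dots,a_k)$. We use the following standard facts \cite{Kh}. First,
\begin{equation}\tag{1.1}
\begin{gathered}
a_{k+1}<\frac1{q_k|\delta_k|}<a_{k+1}+2,\qquad a_{k+1}|\delta_k|<|\delta_{k-1}|,\\
\|j\al\|\ge|\delta_{k-1}|\quad(0<j<q_k).
\end{gathered}
\end{equation}
The atoms of $\F_k$ are intervals of length $q_k^{-2}(1+r_k)^{-1}$, and for integers $A\ge1$,
\begin{equation}\tag{1.2}
P(a_{k+1}\ge A\mid\F_k)=\frac{1+r_k}{A+r_k}\in\Big[\frac1A,\frac2A\Big].
\end{equation}
Since $q_{k+2}\ge2q_k$,
\begin{equation}\tag{1.3}
\#\{k:\ X\le q_k\le Y\}\le3\log(Y/X)+2\qquad(1\le X\le Y).
\end{equation}
It follows from (1.2) and (1.3) that
\begin{equation}\tag{1.4}
P(a_{k+1}>A\text{ for some $k$ with }q_k\le N)\ll\la/A.
\end{equation}

\section*{\S2 Block transitions}

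In this section $\al$, $N$ and $0<|t|\le\frac12$ are fixed. We estimate
$$\chi_N(\al,t):=\int_\T e(t\vp_N(\al,x))\,dx.$$

\subsection*{From spatial to temporal statistics}
Put $y:=N\al$, $\psi(x):=\vp(x+y)-\vp(x)$ and $\psi_n(x):=\sum_{j<n}\psi(x+j\al)$. The cocycle identity gives
$$\vp_N(\al,x+n\al)=\vp_N(\al,x)+\psi_n(x).$$
Define
$$D_k(x):=\sum_{n=0}^{q_k-1}e(t\psi_n(x)),\qquad M_k:=\sup_x|D_k(x)|.$$
By invariance of Lebesgue measure, $q_k\chi_N=\int_\T e(t\vp_N)D_k\,dx$. Hence
\begin{equation}\tag{2.1}
|\chi_N(\al,t)|\le M_k/q_k\qquad\text{for every }k.
\end{equation}

\subsection*{The recursion}
Let $k\ge1$. Cutting $[0,q_{k+1})$ into $a=a_{k+1}$ blocks of length $q=q_k$ and one block of length $q_{k-1}$ gives
\begin{equation}\tag{2.2}
D_{k+1}(x)=\sum_{i=0}^{a-1}e(t\psi_{iq}(x))D_k(x+i\delta_k)+e(t\psi_{aq}(x))D_{k-1}(x+a\delta_k).
\end{equation}
Here $D_k(x)/q_k$ is the characteristic function of $\psi_n(x)$ at a uniformly chosen $n<q_k$. So (2.2) describes one step of an affine random walk: choose a block with probability proportional to its length, and add the value of the cocycle at its start.

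\subsection*{Adapted levels}
Fix $\ep:=\frac1{100}$. Borrowing the term from \cite{ABN}, we call a level $k\ge1$ \emph{adapted} if
$$\|q_k\beta\|\ge\ep,\qquad\|q_ky\|\ge\ep,\qquad a_{k+1}\ge\frac{20}{\ep|t|}.$$

\begin{stmt}{2.1 Transition Lemma}
If at least $g$ levels are adapted, then $|\chi_N(\al,t)|\le e^{-\ep g/16}$.
\end{stmt}

\begin{proof}
By (2.2), $M_{k+1}\le a_{k+1}M_k+M_{k-1}$ for all $k\ge1$. We claim that for adapted $k$,
\begin{equation}\tag{2.3}
M_{k+1}\le(1-\ep/2)a_{k+1}M_k+M_{k-1}.
\end{equation}
Fix $x$. Write $a=a_{k+1}$, $q=q_k$, $\delta=\delta_k$ and $x_i=x+i\delta$ for $0\le i<a$. The step function $\psi$ is right continuous, and its discontinuities lie in $S=\{0,\beta,-y,\beta-y\}$.

\emph{The blocks form at most five runs.} The word $(\psi(x_i+j\al))_{0\le j<q}$ can change between $i$ and $i+1$ only if the half-open arc between $x_i$ and $x_{i+1}$ contains a point $d-j\al$ with $d\in S$ and $0\le j<q$. These arcs are disjoint, and their union is an arc shorter than $|\delta_{k-1}|$. By (1.1), the union contains at most one such point for each $d$.

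So $\{0,\dots,a-1\}$ splits into at most five intervals, called runs, on which the word is constant. On a run, $D_k(x_i)$ and $\psi_q(x_i)=\psi_{(i+1)q}(x)-\psi_{iq}(x)$ are constant. If $\psi_q(x_i)=1$ on a run, its contribution to (2.2) is a geometric sum, of modulus at most $M_k/|\sin\pi t|\le M_k/(2|t|)$.

\emph{Many blocks have sum $1$.} Put $h:=q|\delta|$ and $I:=[0,\{q\beta\})\subset\T$. We have $j\al=jp_k/q+j\delta/q$. Hence, whenever ${\rm dist}(qx',qS)>h$,
$$\psi_q(x')=\sum_{j=0}^{q-1}\psi(x'+j/q)=1_I(qx'+qy)-1_I(qx').$$
The right side equals $1$ when $qx'$ lies in the arc $(I-qy)\setminus I$, whose length is $\min(\|q\beta\|,\|qy\|)\ge\ep$.

The $a$ points $qx_i$ form a progression of step $\pm h$, and $1-2h<ah<1$ by (1.1). So at least $\ep a-3$ of them lie in that arc, and at most $12$ are within $h$ of $qS$. Thus $\psi_q(x_i)=1$ for at least $\ep a-15$ values of $i$.

Estimating all other blocks trivially, we get
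$$|D_{k+1}(x)|\le\Big(a-\ep a+15+\frac5{2|t|}\Big)M_k+M_{k-1}.$$
Since $15+5/(2|t|)\le10/|t|\le\ep a/2$, this proves (2.3).

\emph{Grouping two steps.} The sequence $\mu_k:=\max(M_k/q_k,M_{k-1}/q_{k-1})$ is nonincreasing and at most $1$. We always have $a_{k+1}q_k\ge q_{k+1}/2$. If $k$ is adapted, (2.3) therefore gives $M_{k+1}\le(1-\ep/4)\mu_kq_{k+1}$, and then
$$M_{k+2}\le a_{k+2}M_{k+1}+M_k\le(1-\ep/8)\mu_kq_{k+2}.$$
So $\mu_{k+2}\le(1-\ep/8)\mu_k$. Among $g$ adapted levels we can choose at least $g/2$ of the same parity. The lemma now follows from (2.1).
\end{proof}

\section*{\S3 Denominators of a typical rotation}

We need to know how often $q_k\beta$ is far from $\Z$. Put
$$w(q):=\tfrac12\{q\beta\}(1-\{q\beta\})=\frac1{12}-\frac1{2\pi^2}\sum_{j\ge1}\frac{\cos2\pi jq\beta}{j^2}$$
and
$$W_Y:=\sum_{k:\,q_k\le Y}(1+r_k)w(q_k),\qquad z_k:=\max(\|q_k\beta\|,\|q_{k-1}\beta\|).$$
Since $q_k$ and $q_{k-1}$ are coprime, $0<z_k\le\frac12$.

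\begin{stmt}{3.1 Lemma}
For $k\ge1$, on the set where $q_k\le Y$,
$$E\Big(\sum_{l>k,\ q_l\le Y}(1+r_l)w(q_l)\ \Big|\ \F_k\Big)=\frac1{\pi^2}\log\frac Y{q_k}+O\Big(\log\frac1{z_k}\Big).$$
\end{stmt}

\begin{proof}
Write $r=r_k$, $z=z_k$ and $X=Y/q_k$. A word $(a_{k+1},\dots,a_l)$ determines the reduced fraction $v/u=[0;a_{k+1},\dots,a_l]$, and then $q_l=uq_k+vq_{k-1}$. The conditional probability of the word is $(1+r)(1+r_l)^{-1}(u+rv)^{-2}$. Each fraction in $(0,1)$ comes from exactly two words, and $1/1$ comes from one. So the conditional expectation equals
\begin{equation}\tag{3.1}
2(1+r)\sum_{\substack{0<v<u\le X\\ \gcd(u,v)=1}}\frac{w(uq_k+vq_{k-1})}{(u+rv)^2}+O(1).
\end{equation}
Here we replaced the condition $u+rv\le X$ by $u\le X$. This adds only terms with $X/2<u\le X$, whose total is $O(1)$.

Insert the Fourier series of $w$. We have
$$\sum_{0<v<u}(u+rv)^{-2}=\frac1{(1+r)u}+O(u^{-2}).$$
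By M\"obius inversion, the sum of $(u+rv)^{-2}$ over the pairs in (3.1) is $\frac{6\log X}{\pi^2(1+r)}+O(1)$. So the constant term $\frac1{12}$ contributes $\pi^{-2}\log X+O(1)$.

In the $j$th cosine term, discard the pairs with $ju>X$. The total cost is $\ll\sum_jj^{-2}(1+\log j)\ll1$. Every pair of positive integers is a multiple of exactly one coprime pair. What remains is therefore a bounded multiple of the real part of
$$\sum_{0<v<u\le X}\frac{e(uq_k\beta+vq_{k-1}\beta)}{(u+rv)^2},$$
now with no coprimality condition.

The terms with $u\le1/z$ contribute $O(\log(1/z))$. For the others we use Abel summation. If $\|q_{k-1}\beta\|=z$, summing first over $v$ gives $\ll\sum_{u>1/z}z^{-1}u^{-2}\ll1$. If $\|q_k\beta\|=z$, summing first over $u$ gives $\ll\sum_{v\ge1}z^{-1}\max(v,1/z)^{-2}\ll1$.
\end{proof}

\begin{stmt}{3.2 Lemma}
For $0<\eta<\|\beta\|$,
$$P(z_k<\eta\text{ for some $k\ge1$ with }q_k\le N)\ll\eta^2\la.$$
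\end{stmt}

\begin{proof}
For $Q\ge1$ let $B:=\{1\le q\le Q:\|q\beta\|<\eta\}$. Suppose that $B$ contains coprime integers $q,q'$, and let $p,p'$ be the integers nearest to $q\beta,q'\beta$.

The vectors $(q,q\beta-p)$ and $(q',q'\beta-p')$ are linearly independent. Otherwise $qp'=q'p$, so $q\mid p$ and $|q\beta-p|\ge\|\beta\|>\eta$. The box $[-Q,Q]\times[-\eta,\eta]$ thus contains two independent vectors of the unimodular lattice $\{(n,n\beta-n'):n,n'\in\Z\}$. Pick's theorem, applied to the convex hull of the lattice points in the box, gives $\#B\ll Q\eta$.

In all cases, then, $B$ contains $O(Q^2\eta^2)$ coprime pairs. A given pair equals $(q_k,q_{k-1})$ for at most two words $(a_1,\dots,a_k)$, each of probability at most $q_k^{-2}$. So the probability that $z_k<\eta$ for some $k\ge1$ with $Q/2<q_k\le Q$ is $O(\eta^2)$. Now sum over $Q=1,2,4,\dots$ up to $2N$.
\end{proof}

\begin{stmt}{3.3 Denominator Theorem}
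For large real $N$,
$$P\big(|W_N-\pi^{-2}\la|>C\la^{7/8}\big)\ll e^{-c\la^{1/4}}.$$
\end{stmt}

\begin{proof}
Let $J:=\lceil\la^{1/2}\rceil$ and $L:=\la/J$. Define the stopping times $k_j:=\min\{k:q_k>e^{jL}\}$, and put
$$B_j:=\sum_{k_j\le k<k_{j+1}}(1+r_k)w(q_k)\qquad(0\le j<J).$$
Then $W_N=\sum_jB_j+O(1)$. Each $B_j$ is $\F_{k_{j+1}}$-measurable, and $0\le B_j\ll L$ by (1.3). By the Azuma--Hoeffding inequality,
$$\Big|\sum_j\big(B_j-E(B_j\mid\F_{k_j})\big)\Big|\le\la^{7/8}$$
outside a set of measure $2\exp(-c\la^{7/4}/(JL^2))\ll e^{-c\la^{1/4}}$.

By (1.4) and Lemma 3.2, outside a set of measure $O(\la e^{-\la^{1/4}})$ we have $a_{k+1}\le e^{\la^{1/4}}$ and $z_k\ge e^{-\la^{1/4}}$ whenever $q_k\le N$. In that case, for each $j<J$,
$$e^{jL}<q_{k_j}\le2e^{jL+\la^{1/4}}\le e^{(j+1)L}\le N.$$
Lemma 3.1 then gives $E(B_j\mid\F_{k_j})=\pi^{-2}L+O(\la^{1/4})$. These errors add up to $O(\la^{3/4})$.
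\end{proof}

\section*{\S4 Decay of characteristic functions}

\begin{stmt}{4.1 Decay Theorem}
For $|t|\le\frac12$,
$$\int_\T|\chi_N(\al,t)|\,d\al\ll\exp\big(-c(|t|\log N)^{1/4}\big).$$
\end{stmt}

\begin{proof}
Let $t\ne0$ and $Q:=N^{1/4}$, and put
$$\mathcal A:=\{k\ge1:\ q_k\le Q,\ \|q_k\beta\|\ge\ep\},\qquad
\mathcal B:=\Big\{k\in\mathcal A:\ a_{k+1}\ge\frac{20}{\ep|t|}\Big\}.$$
We treat the three conditions for adaptedness in turn.

\emph{The condition on $q_k\beta$.} We have $(1+r_k)w(q_k)\le\min(\frac14,\|q_k\beta\|)$. So by (1.3),
$$W_Q\le\tfrac14\#\mathcal A+3\ep\log Q+O(1).$$
By Theorem 3.3, $W_Q\ge\frac1{10}\log Q$ outside a set of measure $O(e^{-c\la^{1/4}})$. Outside that set, $\#\mathcal A\ge\frac14\log Q=\la/16$.

\emph{The condition on $q_kN\al$.} Let $K:=\min\{k:q_k>Q\}$. The sets $\mathcal A$ and $\mathcal B$ are $\F_K$-measurable. By (1.4), $q_K\le2N^{3/8}$ outside a set of measure $O(\la N^{-1/8})$. An atom of $\F_K$ on which this bound holds is an interval of length at least $1/N$. Given such an atom, $y=N\al\bmod1$ has conditional density at most $2$.

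Fix $c_0>0$ with $1-3c_0\ge e^{-\ep/16}$. The function $1-c_0+2c_0\cos2\pi u$ is at least $1$ when $\|u\|<\ep$, and at least $e^{-\ep/16}$ everywhere. So the Transition Lemma gives
$$|\chi_N(\al,t)|\le\prod_{k\in\mathcal B}(1-c_0+2c_0\cos2\pi q_ky).$$
Each $q_k$ with $k\in\mathcal B$ is at least three times the previous one. Hence the right side is a Riesz product, with integral $(1-c_0)^{\#\mathcal B}$ over $y\in\T$. It follows that
$$E|\chi_N(\cdot,t)|\le2E\big((1-c_0)^{\#\mathcal B}\big)+O(\la N^{-1/8}).$$

\emph{The condition on $a_{k+1}$.} The event $\{k\in\mathcal A\}$ is in $\F_k$ and $\{k\in\mathcal B\}$ is in $\F_{k+1}$. By (1.2), there is $c_1>0$ such that
$$E\big((1-c_0)^{1_{\{k\in\mathcal B\}}}\mid\F_k\big)\le\exp(-c_1|t|1_{\{k\in\mathcal A\}}).$$
Successive conditioning gives $E\big((1-c_0)^{\#\mathcal B}e^{c_1|t|\#\mathcal A}\big)\le1$. Together with the lower bound for $\#\mathcal A$, this yields
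$$E|\chi_N(\cdot,t)|\ll e^{-c_1|t|\la/16}+e^{-c\la^{1/4}}.$$
Both terms are $\ll\exp(-c(|t|\la)^{1/4})$.
\end{proof}

\section*{\S5 The large partial quotients}

Put $\vt_k:=w(q_k)a_{k+1}$. Fix $s>0$ and define the set of \emph{large levels}
$$\Lambda:=\{k:\ q_k\le N,\ \vt_k>s\la\}.$$
Let $\theta^{N,s}\in\ell^2$ list the numbers $\vt_k/\la$, $k\in\Lambda$, in nonincreasing order, followed by zeros. Let $\theta^{*,s}$ be obtained from $\theta^*$ by replacing the terms $\le s$ with zeros.

\subsection*{The Poisson limit}
The next lemma is a weighted form of Doeblin's Poisson law for partial quotients \cite{Do}. It is proved by the usual compensator method (see \cite{DR}).

\begin{stmt}{5.1 Poisson Lemma}
Under any probability $P'\ll P$, $\theta^{N,s}$ converges in distribution in $\ell^2$ to $\theta^{*,s}$.
\end{stmt}

\begin{proof}
Let $f:(0,\infty)\to[0,1]$ be a finite linear combination of functions $1_{(u,\infty)}$ with $u\ge s$. Implied constants in this proof may depend on $f$. Put
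$$I(f):=\int_0^\infty f(u)u^{-2}du,\qquad f_k:=1_{\{q_k\le N\}}f(\vt_k/\la).$$
Then $f_k$ is $\F_{k+1}$-measurable, and by (1.2),
$$\bar f_k:=E(f_k\mid\F_k)=1_{\{q_k\le N\}}\frac{(1+r_k)w(q_k)}{\la}\big(I(f)+O(1/\la)\big).$$
By (1.3), $\prod_k(1-\bar f_k)=\exp(-I(f)W_N/\la+O(1/\la))$. This is bounded away from $0$. By Theorem 3.3, it tends in probability to $e^{-I(f)/\pi^2}$.

The partial products of $\Pi_N:=\prod_{k\ge0}(1-f_k)/(1-\bar f_k)$ form a martingale that is bounded uniformly in $N$. For fixed $l$, $E(\Pi_N\mid\F_l)$ is the product of the first $l$ factors, and it tends to $1$ almost surely. Hence $\Pi_N\to1$ weakly against every function in $L^1(P)$, and so
$$E'\prod_k(1-f_k)\longrightarrow e^{-I(f)/\pi^2}.$$
The limit is the generating functional of the Poisson process of intensity $\pi^{-2}u^{-2}du$, whose ordered points are $\theta^*$. Thus the numbers of points in finitely many subintervals of $(s,\infty)$ converge jointly in distribution. The limit process has finitely many points in $(s,\infty)$, so the ordered points converge as well.
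\end{proof}

\subsection*{An approximate transfer function}
Let $G_k$ be the continuous function on $\T$ with mean zero and derivative $1_{[0,u)}-u$, where $u=\{q_k\beta\}$. It maps Lebesgue measure to the uniform law on $[-w(q_k),w(q_k)]$. For $j\ne0$,
\begin{equation}\tag{5.1}
\hat\vp(jq_k)=\frac{2\pi ij}{q_k}\hat G_k(j),\qquad|\hat G_k(j)|\ll j^{-2}.
\end{equation}
Define
$$H(x):=\sum_{k\in\Lambda}{\rm sgn}(\delta_k)\,a_{k+1}G_k(q_kx).$$

For $M>1$, let $\Omega_N$ be the set of $\al$ satisfying the following three conditions:
\begin{itemize}
\item $a_{k+1}\le M\la$ whenever $q_k\le N$;
\item $\#\Lambda\le M$;
\item $\la\le q_k\le N/\la^2$ for all $k\in\Lambda$.
\end{itemize}
Since $P(\vt_k>u\mid\F_k)\ll1/u$, (1.3) and (1.4) give
\begin{equation}\tag{5.2}
\limsup_{N\to\infty}P(\Omega_N^c)\ll\frac{1+1/s}{M}.
\end{equation}
For $k\in\Lambda$ we have $a_{k+1}>8s\la$. Hence, for $k<k'$ in $\Lambda$,
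\begin{equation}\tag{5.3}
q_{k'}\ge8s\la\,q_k,\qquad|\delta_k|\ge8s\la\,|\delta_{k'}|.
\end{equation}

\begin{stmt}{5.2 Approximation Lemma}
Let
$$\Delta_N(\al):=\frac1\la\max_{n\le N}\|\vp_n(\al,\cdot)-H(\cdot+n\al)+H\|_{L^2(\T)}.$$
Then $\limsup_NE\min(1,\Delta_N)\ll\sqrt s$.
\end{stmt}

\begin{proof}
Fix $M$ and let $\al\in\Omega_N$. Put $\mathcal M:=\{jq_k:k\in\Lambda,\ 0<|j|\le\sqrt\la\}$. By (5.3), each element of $\mathcal M$ has only one such representation. Define
$$H_0(x):=\sum_{l\in\mathcal M}\frac{\hat\vp(l)}{e(l\al)-1}e(lx).$$
For $l=jq_k\in\mathcal M$ we have $|j\delta_k|\le\la^{-1/2}$, so $(e(l\al)-1)^{-1}=(2\pi ij\delta_k)^{-1}+O(1)$. By (5.1) and (1.1), the coefficient of $H_0$ at $l$ is
$${\rm sgn}(\delta_k)a_{k+1}\hat G_k(j)+O(1/|j|).$$
Therefore $\|H-H_0\|_2\ll M(1+M\la^{1/4})=o(\la)$.

For $n\le N$, the function $\vp_n-H_0(\cdot+n\al)+H_0$ has no Fourier coefficients in $\mathcal M\cup\{0\}$. At any other $l$, its coefficient has modulus at most $|\hat\vp(l)|\min(N,\|l\al\|^{-1})$. We bound the sum of the squares of these numbers in three ranges, using $|\hat\vp(l)|\le1/|l|$.

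(a) The sum over $|l|>N$ has expectation $\ll\sum_{l>N}N/l^2\ll1$.

(b) The sum over $0<|l|\le N$ with $|l|\,\|l\al\|\ge\frac12$ has expectation $\ll\sum_{l\le N}1/l\ll\la$.

(c) By Legendre's theorem, each remaining $l$ equals $jq_k$ with $q_k\le N$ and $\|l\al\|=|j\delta_k|$. By (5.1), its term is $\ll a_{k+1}^2|\hat G_k(j)|^2$. For $k\in\Lambda$ only $|j|>\sqrt\la$ occur, and on $\Omega_N$ these terms total $O(M^3\la^{1/2})$. For $k\notin\Lambda$ the sum over $j$ is $\ll\vt_k^2$, and
$$E\sum_{k:\,q_k\le N}\vt_k^21_{\{\vt_k\le s\la\}}\ll s\la^2$$
by (1.3) and the bound $P(\vt_k>u\mid\F_k)\ll1/u$.

Altogether, $\limsup_NE(\Delta_N^21_{\Omega_N})\ll s$. Now use (5.2) and let $M\to\infty$.
\end{proof}

\begin{stmt}{5.3 Equidistribution Lemma}
Fix $s$, $M$ and an absolutely continuous probability $\nu$ on $\T$. Consider two random vectors in $\T^\Lambda$:
\begin{itemize}
\item[(i)] $(q_kx)_{k\in\Lambda}$, where $x$ has law $\nu$;
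\item[(ii)] $(q_k(x+n\al))_{k\in\Lambda}$, where $x$ is fixed and $n$ is uniform on $\{0,\dots,N-1\}$.
\end{itemize}
As $N\to\infty$, the expectation of a test function of either vector differs from its Haar integral by $o(1)$. This is uniform in $\al\in\Omega_N$, in the fixed $x$ of (ii), and over test functions with a given bound on their Lipschitz norms.
\end{stmt}

\begin{proof}
The dimension is at most $M$. By the Arzel\`a--Ascoli and Stone--Weierstrass theorems, it suffices to test against a fixed character, given by a nonzero integer vector $(h_k)$.

By (5.3), the sum $\sum h_kq_k$ is dominated by its last nonzero term, which has modulus at least $\la$. So (i) follows from the Riemann--Lebesgue lemma.

Likewise, $\sum h_k\delta_k$ is dominated by its first nonzero term. On $\Omega_N$, (1.1) gives $\la/(3MN)\le|\delta_k|\le1/\la$ for $k\in\Lambda$. Hence $N\|\sum h_k\delta_k\|\to\infty$, and (ii) follows by summing a geometric series.
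\end{proof}

\section*{\S6 Proof of the main results}

\subsection*{Removing the high frequencies}
Put
$$\Phi_N(\tau):=\frac1N\sum_{n<N}e(\tau\vp_n/\la),\qquad V_N^R:=\int_{-R}^R\Phi_N(\tau)\,d\tau.$$
These are functions of $(\al,x)$, and $V_N^R$ is real.

\begin{stmt}{6.1 Visit Lemma}
For every $p<\infty$, $\limsup_N\|V_N\|_{L^p(\T^2)}<\infty$. Moreover,
$$\lim_{R\to\infty}\limsup_{N\to\infty}\|V_N-m(F)V_N^R\|_{L^2(\T^2)}=0.$$
\end{stmt}

\begin{proof}
Let $F_n(t):=\sum_{u\in\Z-n\beta}F(u)e(-tu)$. These functions are bounded and Lipschitz, uniformly in $n$. Since $\vp_n\in\Z-n\beta$, we have $F(\vp_n)=\int_{-1/2}^{1/2}F_n(t)e(t\vp_n)\,dt$. Hence
$$V_N=\int_{-\la/2}^{\la/2}\Phi_N^F(\tau)\,d\tau,\qquad
\Phi_N^F(\tau):=\frac1N\sum_{n<N}F_n(\tau/\la)e(\tau\vp_n/\la).$$
By the cocycle identity,
$$\int_\T|\Phi_N^F(\tau)|^2dx\ll\frac1{N^2}\sum_{n,n'<N}|\chi_{|n-n'|}(\al,\tau/\la)|.$$
The pairs with $|n-n'|<\sqrt N$ contribute $O(N^{-1/2})$. Applying the Decay Theorem to the others gives
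$$\|\Phi_N^F(\tau)\|_2^2\ll e^{-c|\tau|^{1/4}}\qquad(|\tau|\le\la/2).$$
As $\Phi_N^F$ is bounded, $\|\Phi_N^F(\tau)\|_p\ll e^{-c|\tau|^{1/4}/p}$ for $p\ge2$. Minkowski's inequality now gives the first statement. It also shows that the range $|\tau|>R$ has small $L^2$ norm when $R$ is large, uniformly in $N$.

It remains to show that $\Phi_N^F-m(F)\Phi_N\to0$ uniformly in $\al$, $x$ and $|\tau|\le R$. We have $F_n(\tau/\la)=F_n(0)+O(R/\la)$. Cut $[0,N)$ into intervals of a fixed length $\ell$, with a remainder shorter than $\ell$. On each interval, $e(\tau\vp_n/\la)$ varies by $O(\ell R/\la)$. The average of $F_n(0)$ over the interval tends to $m(F)$ as $\ell\to\infty$, uniformly in the position of the interval. This follows from periodicity if $\beta$ is rational, and from Weyl's theorem otherwise. Let $N\to\infty$ and then $\ell\to\infty$.
\end{proof}

\subsection*{The law of the visits given $\al$}
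We equip the probability measures on $\R$ with the bounded Lipschitz metric $d$.

\begin{stmt}{6.2 Proposition}
Let $P'$ and $\nu$ be probabilities on $\T$ with bounded densities. Let $\mathcal L_N(\al)$ be the law of $V_N(\al,\cdot)$ under $\nu$. Under $P'$, the random measure $\mathcal L_N$ converges in distribution to the conditional law of $m(F)\mathcal K$ given $\theta^*$.
\end{stmt}

\begin{proof}
Constants here may depend on $P'$ and $\nu$. For $\theta\in\ell^2$ put
$$\hat\rho_\theta(\tau):=\prod_j\frac{\sin2\pi\tau\theta_j}{2\pi\tau\theta_j},\qquad
\rho_\theta^R(u):=\int_{-R}^Re(-\tau u)\hat\rho_\theta(\tau)\,d\tau,$$
where a factor with $\tau\theta_j=0$ equals $1$. Let $\kappa_\theta^R$ be the law of $m(F)\rho_\theta^R(Z_\theta)$.

The function $\rho_\theta^R$ is $2\pi R^2$-Lipschitz, and $E|Z_\theta-Z_{\theta'}|\le\|\theta-\theta'\|_2$. It follows that $\theta\mapsto\kappa_\theta^R$ is continuous on $\ell^2$.

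Fix $R$, $s$ and $M$. Let $\al\in\Omega_N$ and write $\theta=\theta^{N,s}$. By the definition of $\Delta_N$,
$$\int_\T\Big|\Phi_N(\tau)-e(-\tau H(x)/\la)\frac1N\sum_{n<N}e(\tau H(x+n\al)/\la)\Big|\,dx\le2\pi|\tau|\Delta_N.$$
Each function $a_{k+1}G_k/\la$ with $k\in\Lambda$ is $M$-Lipschitz, and it maps Lebesgue measure to the uniform law on $[-\vt_k/\la,\vt_k/\la]$. By Lemma 5.3(ii), the average over $n$ therefore equals $\hat\rho_\theta(\tau)+o(1)$, uniformly in $x$ and $|\tau|\le R$. Integrating over $\tau$, we obtain
$$\int_\T\big|V_N^R-\rho_\theta^R(H(x)/\la)\big|\,dx\le2\pi R^2\Delta_N+o(1).$$
By Lemma 5.3(i), the law of $m(F)\rho_\theta^R(H/\la)$ under $\nu$ is within $o(1)$ of $\kappa_\theta^R$. Both error terms are uniform on $\Omega_N$.

Let $\mathcal L_N^R(\al)$ be the law of $m(F)V_N^R(\al,\cdot)$ under $\nu$. Using Lemma 5.2 and (5.2), and letting $M\to\infty$, we get
$$\limsup_{N\to\infty}E'\,d\big(\mathcal L_N^R,\kappa^R_{\theta^{N,s}}\big)\ll_R\sqrt s.$$
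By the Poisson Lemma, $\kappa^R_{\theta^{N,s}}\to\kappa^R_{\theta^{*,s}}$ in distribution. Also $\theta^{*,s}\to\theta^*$ in $\ell^2$ almost surely as $s\to0$. The approximation theorem \cite[Theorem 3.2]{Bi} gives $\mathcal L_N^R\to\kappa_{\theta^*}^R$ in distribution.

Finally, $\hat\rho_{\theta^*}$ is integrable, since it is $O(\tau^{-2})$. So $\rho_{\theta^*}^R\to\rho_{\theta^*}$ uniformly as $R\to\infty$, and $\kappa^R_{\theta^*}$ converges almost surely to the conditional law of $m(F)\mathcal K$. By the Visit Lemma, $\limsup_NE'\,d(\mathcal L_N,\mathcal L_N^R)\to0$ as $R\to\infty$. A second application of the approximation theorem completes the proof.
\end{proof}

\subsection*{Proof of Theorem 1}
Taking expectations in Proposition 6.2 gives the convergence under $P'\times\nu$. Convex combinations of such products are dense, in total variation, among the absolutely continuous probabilities on $\T^2$. So the convergence holds for all of these. The moments converge by the $L^p$ bounds in the Visit Lemma. \qed

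\medskip
We record the mean of the limit. The exponential formula for Poisson processes and the identity $\int_0^\infty(1-u^{-2}\sin^2u)u^{-2}du=\pi/3$ give $E(\hat\rho_{\theta^*}(\tau)^2)=e^{-2|\tau|/3}$. By Plancherel's theorem,
\begin{equation}\tag{6.1}
E(\mathcal K)=E\int_\R\rho_{\theta^*}(u)^2\,du=\int_\R e^{-2|\tau|/3}d\tau=3.
\end{equation}

\subsection*{Proof of Theorem 2}
Let $\nu\in\Z$ and $u:=(\nu-N\beta)/\la$. Since $\vp_N+N\beta$ is an integer,
$$\la P(\vp_N=\nu-N\beta)=\int_{-\la/2}^{\la/2}e(-\tau u)\,E\big(e(\tau\vp_N/\la)\big)\,d\tau.$$
By Kesten's theorem, the expectation tends to $e^{-2\pi\gamma|\tau|}$ for each $\tau$. By the Decay Theorem, it is bounded by the integrable function $Ce^{-c|\tau|^{1/4}}$. Dominated convergence gives, uniformly in $\nu$,
$$\la P(\vp_N=\nu-N\beta)=\frac{\gamma}{\pi(\gamma^2+u^2)}+o(1).$$
To find $\gamma$, take $F=1_{[0,1)}$. The last formula shows that $E(F(\vp_n))\sim1/(\pi\gamma\log n)$, so $E(V_N)\to1/(\pi\gamma)$. By Theorem 1 and (6.1), this limit is $3$. Hence $\gamma=\frac1{3\pi}$. \qed

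\subsection*{Proof of Theorem 3}
We first show that every $\kappa_\theta$ is in the support of the law of $\kappa_{\theta^*}$.

The map $\theta\mapsto\kappa_\theta$ is continuous on $\Theta$. Indeed, $\rho_\theta$ is the convolution of the uniform density on $[-\theta_1,\theta_1]$ with the law of $\sum_{j\ge2}\theta_jU_j$. So $\theta'\to\theta$ implies $\rho_{\theta'}\to\rho_\theta$ in $L^1$. As $\rho_\theta$ is bounded, $\int f(\rho_{\theta'})\rho_{\theta'}\to\int f(\rho_\theta)\rho_\theta$ for every bounded Lipschitz $f$.

The law of $\theta^*$ has full support in $\Theta$. To see this, note that the sequences $(\theta_1,\dots,\theta_n,0,\dots)$ with $\theta_1>\dots>\theta_n>0$ are dense. For small $\eta>0$, there is positive probability that $\theta^*$ has one term within $\eta$ of each $\theta_j$ and no other term above $\eta$. Independently of this, the squares of the terms below $\eta$ have sum at most $\eta$ with positive probability, because that sum has mean $\eta/\pi^2$.

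Now take $\nu$ to be Lebesgue measure. Let $O$ be an open set of probability measures containing some $\kappa_\theta$. By the above, $\kappa_{\theta^*}\in O$ with positive probability. Suppose that the set of $\al$ with $\mathcal L_N(\al)\in O$ for only finitely many $N$ has positive measure. Let $P'$ be normalized Lebesgue measure on this set. Then $P'(\mathcal L_N\in O)\to0$, which contradicts Proposition 6.2 and the portmanteau theorem. Letting $O$ run through a countable base proves the first statement.

For $\theta=(\frac12,0,\dots)$, $\kappa_\theta$ is the point mass at $1$. For $\theta=(1,1,0,\dots)$, it is a nonatomic law on $(0,\infty)$. Let $\al$ be as in the first statement, and suppose that $c_NV_N(\al,\cdot)$ converges in distribution for some $c_N>0$. Along a subsequence with the first limit law, we see that the limit is a constant. Along a subsequence with the second, we see that this constant must be $0$. \qed

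\subsection*{Concluding Remarks}

\noindent{\bf 1.} By Oren's theorem \cite{O}, the map $T_\al(x,y)=(x+\al,y+\vp(x))$ is ergodic on $\T\times\mathbb G$ if $\beta$ is rational and $\al$ is irrational, or if $1,\al,\beta$ are rationally independent. This covers almost every $\al$. Apply Theorem 1 to $F=1_{[0,1)}(y+\cdot)$ for each $y$, and then use Hopf's ratio ergodic theorem. For every $f\in L^1(\T\times\mathbb G)$ we obtain
$$\frac{\log N}N\sum_{n<N}f(T_\al^n(x,y))\ \xrightarrow{\rm dist}\ \mathcal K\int f\,dx\,dm$$
under any absolutely continuous law of $(\al,x,y)$.

\smallskip
\noindent{\bf 2.} Let $\theta$ have $n$ terms equal to $n^{-1/2}$ and the rest zero. By the local limit theorem for densities, $\kappa_\theta$ tends to the law of $\sqrt{3/(2\pi)}\,e^{-\xi^2/2}$ as $n\to\infty$. So for almost every $\al$, a law of the type found in \cite{ADDS} for quadratic $\al$ also occurs along a subsequence.

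\smallskip
\noindent{\bf 3.} Our proof of Theorem 1 averages over the starting point. It does not give the law of the visits for random $\al$ and a prescribed $x$, such as $x=0$.

\end{document}
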